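\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ls}{{\cal L}_s(X)}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Nontrivial solutions for asymptotically linear\\
operator equations via stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof of Dong's theorem on one and two nontrivial
solutions of an asymptotically linear self-adjoint operator equation.
After a finite dimensional reduction, both conclusions come from one
observation: near a critical point, degenerate or not, the stable set of
the gradient flow lies on a Lipschitz graph whose codimension is the Morse
index. No theorem of critical point theory is quoted. The proof also gives
the later version of Dong and Shan, which applies to first order
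Hamiltonian systems.}
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real separable Hilbert space of infinite dimension, and
$Y$ is a Banach space compactly embedded in $X$. We are given a bounded
operator $A:Y\to X$ which is symmetric for the inner product of $X$, has
closed range, and satisfies $X=\ker A\oplus{\rm Im}\,A$. Our subject is the
equation
\begin{equation}\label{eq}
Ax+\Phi'(x)=0
\end{equation}
for a functional $\Phi:X\to\R$. Let $\Ls$ denote the bounded self-adjoint
operators on $X$, and write $B<C$ if $((C-B)x,x)>0$ for all $x\ne0$. The
following definitions and statements are due to Y. Dong \cite{D}.

\head{Definition 1.1} The nullity of $B\in\Ls$ is $\nu_A(B)=\dim\ker(A+B)$.

\head{Definition 1.2} The relative index of a pair $B<C$ is
$$I_A(B,C)=\sum_{t\in[0,1)}\nu_A((1-t)B+tC).$$
For an arbitrary pair it is $I_A(B,k\,\id)-I_A(C,k\,\id)$, where $k>0$ and
$k\,\id>B,C$. The index of $B$ is $i_A(B)=i_*+I_A(B_*,B)$, where the operator
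$B_*\in\Ls$ and the integer $i_*$ are fixed in advance.

\head{Proposition 1.3} {\it These numbers are finite and well defined, and
$I_A(B,C)=i_A(C)-i_A(B)$. If $B<C$, then $i_A(B)+\nu_A(B)\le i_A(C)$.}

\head{Theorem 1.4} (\cite[Theorem 1.7]{D}) {\it Let $\Phi\in C^2(X,\R)$ have
bounded second derivative, with $\Phi'(0)=0$, and put $B_0=\Phi''(0)$.
Suppose that $B_1,B_2\in\Ls$ and $r>0$ satisfy

(1) $i_A(B_1)=i_A(B_2)$, $\nu_A(B_2)=0$, and $B_1\le\Phi''(x)\le B_2$
whenever $\|x\|\ge r$;

(2) $i_A(B_1)\notin[\,i_A(B_0),\,i_A(B_0)+\nu_A(B_0)\,]$.

\noindent Then \eqref{eq} has a solution $x_0\ne0$. If such a solution
satisfies

(3) $\nu_A(B_0)=0$ and $|i_A(B_1)-i_A(B_0)|\ge\nu_A(\Phi''(x_0))$,

\noindent then \eqref{eq} has a solution different from $0$ and $x_0$.}

\medskip
This is the central theorem of \cite{D}: it has by far the longest proof
there, and it is applied to every boundary value problem considered. The
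other three existence theorems of \cite{D} have short independent proofs and
are not discussed here.

In 1980, H. Amann and E. Zehnder \cite{AZ} found a nontrivial solution for
equations of this kind by a saddle point reduction and Conley's index. In
1981, K. C. Chang \cite{C1} treated the problem by Morse theory. His book
\cite[Chapter II, Section 5]{C2} contains the abstract theorem that gives the
second solution. That theorem rests on the deformation lemmas, the Morse
inequalities, and the splitting lemma and shifting theorem of Gromoll and
Meyer \cite{GM}. In 1984, E. N. Dancer \cite{Da} studied degenerate critical
points through Conley's index. In 1988, A. C. Lazer and S. Solimini \cite{LS}
obtained the Amann--Zehnder solution from Morse index estimates for min-max
critical points. Dong's proof of 2007 passes to a dual functional, verifies the
Palais--Smale condition, computes the homology relative to a low sublevel set
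by a chain of deformations, and then quotes Chang's theorem. In 2011, Dong and
Y. Shan \cite{DS} weakened the hypotheses by means of a reduced functional on
an infinite dimensional space, again quoting Chang's theorem.

We filter the reduced space by stable sets instead of sublevel sets. The flow
itself then provides the deformations, and a single differential inequality,
\eqref{cone} below, takes the place of the Morse lemma, the splitting lemma
and the shifting theorem. There is no dual functional, Palais--Smale argument
or Conley index. Apart from calculus and elementary functional analysis, we
use the basic properties of singular homology and the local stable manifold
theorem at a hyperbolic equilibrium.

The ingredients have precedents. The reduction is that of \cite{AZ}. Wang and
Liu \cite{WL} have compared the indices defined by reduction and by duality,
so Lemma 2.1 is not new in substance. The splitting $E^+\oplus E^-$ and the
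test vector $u^+-u^-$ are used as in \cite{D}, and go back to Lazer \cite{L}.
Partitions by stable sets go back to Thom \cite{T}, and Morse relations are
derived from unstable sets in \cite{S,WDL}. Inequality \eqref{cone} is the
usual cone estimate of invariant manifold theory \cite{BJ}. The alternative
(a)/(b) below is the counterpart of a known property of critical groups
\cite[Chapter 8]{MW}. What we contribute is the direct derivation of this
alternative from the cone estimate, and the resulting proof of Theorem 1.4.

Section 2 contains the complete proofs of Proposition 1.3 and Theorem 1.4.
Section 3 adds the few lines needed for the theorem of \cite{DS} and for
Hamiltonian systems.

\section{Finite dimensional index theory and proofs of the results}

\noindent{\bf 2.1 The linear equation}

\medskip
By symmetry, $\ker A$ is the orthogonal complement of ${\rm Im}\,A$. Let $P_0$
be the orthogonal projection onto $\ker A$. Then $A+P_0:Y\to X$ is a bounded
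bijection. Its inverse is a compact self-adjoint operator on $X$ which
preserves $\ker A$ and ${\rm Im}\,A$. Hence $X$ has an orthonormal basis of
eigenvectors of $A$, with eigenvalues $|\lambda_j|\to\infty$.

Fix $M>0$. Let $E$ be the finite dimensional span of the eigenvectors with
$|\lambda_j|\le2M$, let $P$ be the orthogonal projection onto $E$, and put
$K=(A+P_0)^{-1}(\id-P)$. Then $K$ is bounded from $X$ to $Y$, and
$$AK=\id-P,\qquad KA=(\id-P)|_Y,\qquad PK=0,\qquad
\|K\|_{X\to X}\le\frac1{2M}.$$
For $B\in\Ls$ with $\|B\|\le M$ define
$$T_B=(\id+KB)^{-1},\qquad S_B=(A+PBT_B)|_E:E\to E.$$
Both depend continuously on $B$, and $\|T_B\|\le2$. For $u\in E$ we have
$T_Bu=u-KBT_Bu\in Y$, and therefore
\begin{equation}\label{lift}
PT_Bu=u,\qquad (A+B)T_Bu=S_Bu.
\end{equation}
We write $m^+$ for the number of positive eigenvalues, with multiplicity.

\head{Lemma 2.1} {\it Let $B,C\in\Ls$ have norm at most $M$. Then $S_B$ is
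symmetric and $\dim\ker S_B=\nu_A(B)$. If $B\le C$, then $S_B\le S_C$. If
$B<C$, then $S_B<S_C$ and $I_A(B,C)=m^+(S_C)-m^+(S_B)$.}

\head{Proof.} If $(A+B)x=0$, applying $K$ gives $x=T_BPx$. So by \eqref{lift},
$T_B$ maps $\ker S_B$ isomorphically onto $\ker(A+B)$. For $u,v\in E$,
\eqref{lift} also gives
\begin{align*}
(S_Cu,v)-(u,S_Bv)&=((A+C)T_Cu,T_Bv)-(T_Cu,(A+B)T_Bv)\\
&=((C-B)T_Cu,T_Bv).
\end{align*}
Taking $C=B$ shows that $S_B$ is symmetric. Along $C_t=(1-t)B+tC$ the same
identity yields
$$\frac d{dt}(S_{C_t}u,u)=((C-B)T_{C_t}u,T_{C_t}u),$$
which proves both monotonicity statements. If $B<C$, the ordered eigenvalues
of $S_{C_t}$ are thus continuous and strictly increasing in $t$. Each vanishes
at most once, and it vanishes in $[0,1)$ exactly when it is nonpositive at
$t=0$ and positive at $t=1$. This gives the formula for $I_A(B,C)$. \done

\head{Proof of Proposition 1.3.} Take $M$ larger than the norms of the
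finitely many operators under consideration. By Lemma 2.1,
$I_A(B,k\,\id)-I_A(C,k\,\id)=m^+(S_C)-m^+(S_B)$. So $I_A$ is finite,
independent of $k$, consistent with its definition for $B<C$, and additive.
For any $M>\|B\|,\|C\|$ we may now choose $k=M$, and we get
\begin{equation}\label{index}
i_A(C)-i_A(B)=I_A(B,C)=m^+(S_C)-m^+(S_B).
\end{equation}
If $B<C$, then $S_C$ is positive definite on the nonnegative spectral
subspace of $S_B$, which gives the last assertion. \done

\noindent{\bf 2.2 Functions with at most two critical points}

\medskip
For a critical point $p$ of a function $f$, let $\mu(p)$ and $\nu(p)$ be the
Morse index and the nullity of the bilinear form $f''(p)$.

\head{Proposition 2.2} {\it Let $E=E^+\oplus E^-$ be a finite dimensional real
vector space and $\gamma=\dim E^-$. Let $f\in C^2(E,\R)$ have bounded second
derivative, and suppose that
\begin{equation}\label{infty}
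df(u)(u^+-u^-)\ge1\quad\text{for all $u=u^++u^-$ outside a bounded set.}
\end{equation}

(i) If $p$ is the only critical point of $f$, then
$\mu(p)\le\gamma\le\mu(p)+\nu(p)$.

(ii) If $f$ has exactly two critical points $o$ and $p$, with $\nu(o)=0$ and
$\mu(o)\ne\gamma$, then}
$$\mu(p)<\gamma<\mu(p)+\nu(p),\qquad \mu(p)\le\mu(o)\le\mu(p)+\nu(p).$$

\head{Proof.} Let $N=\dim E$. Replacing $f$ by $-f$ and exchanging $E^+$ with
$E^-$ preserves the hypotheses, and turns $\gamma$ and $\mu$ into $N-\gamma$
and $N-\mu-\nu$. So it suffices to prove the left inequality of each pair.

Choose an inner product $\langle\cdot,\cdot\rangle$ for which $E^+\perp E^-$.
The field $-\nabla f$ is Lipschitz, so it has a global flow $\varphi_t$. By
an orbit we mean a forward orbit. Homology is singular, with real
coefficients. We shall twice use the following fact.

\medskip
$(*)$ {\it If $O'\subset O$ are open and forward invariant, and every orbit
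in $O$ enters $O'$, then $H_*(O,O')=0$.}

\medskip\noindent
Indeed, the open sets $\varphi_t^{-1}(O')$ increase with $t$ and cover $O$. A
relative cycle has compact support, so the flow carries it into $O'$ in finite
time, while its boundary stays in $O'$.

Label the critical points $p_1,\dots,p_\ell$, where $\ell\le2$, so that
$f(p_1)\le f(p_\ell)$. Define the invariant sets
$$W_j=\{u:\varphi_t(u)\to p_j\text{ as }t\to+\infty\},\qquad
O_j=E\setminus\bigcup_{i>j}W_i.$$
Thus $O_0\subset\dots\subset O_\ell=E$. Put $G^j_k=H_k(O_j,O_{j-1})$.

\head{Step 1.} {\it The set $O_0$ is open, and
$H_k(E,O_0)\cong\delta_{k\gamma}\R$.}

Let $q(u)=|u^+|^2-|u^-|^2$. By \eqref{infty} there is $R>0$ such that
$\dot q\le-2$ along the flow wherever $|u|\ge R$. Hence $U=\{q<-R^2\}$ is
forward invariant, and its orbits are unbounded.

An orbit which never enters $U$ must return to $\{|u|\le R\}$ at arbitrarily
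late times, so it has a limit point. Since $f$ is monotone along the orbit, it
is constant on the invariant set of limit points. These points are therefore
critical. The orbit converges to one of them, for otherwise it would also
accumulate on a small sphere about that point, where no point is critical.

So $O_0$ consists of the points whose orbits enter $U$, and it is open. Using
$(*)$ and then shrinking $u^+$ to $0$, we obtain
$$H_k(E,O_0)\cong H_k(E,U)\cong H_k(E^-,\{|u^-|>R\})\cong\delta_{k\gamma}\R.$$

\head{Step 2.} {\it Each $O_j$ is open, and $G^j_*$ can be computed near
$p_j$.}

Suppose that $O_{j-1}$ is open. Its complement $Z$ is closed and invariant. By
the ordering of the critical points, $f>f(p_j)$ at every noncritical point of
$Z$. Let $Q$ be an open ball centred at $p_j$ whose closure contains no other
critical point. By compactness there is $c>f(p_j)$ with $f\ge c$ on
$Z\cap\partial Q$. Put
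$$\Sigma=Z\cap Q\cap\{f<c\}.$$
This is a relatively open neighbourhood of $p_j$ in $Z$. An orbit starting in
$\Sigma$ cannot reach $\partial Q$, so it stays in $\Sigma$ and tends to
$p_j$. Hence $W_j=\bigcup_{t\ge0}\varphi_t^{-1}(\Sigma)$ is relatively open in
$Z$. It follows that $O_j=O_{j-1}\cup W_j$ and $O'=O_{j-1}\cup\Sigma$ are
open. By $(*)$ we have $H_*(O_j,O')=0$, so that
\begin{equation}\label{local}
G^j_k\cong H_k(O',O'\setminus\Sigma).
\end{equation}
Since $Q$ can be arbitrarily small, $p_j$ has arbitrarily small forward
invariant neighbourhoods in $Z$. Setting $\varphi_\infty\equiv p_j$ therefore
extends the flow continuously to $[0,\infty]\times\Sigma$. Thus $\Sigma$ is
contractible.

\head{Step 3.} {\it With $\mu=\mu(p_j)$, one of the following holds:
$$\text{\rm(a)}\quad G^j_k\cong\delta_{k\mu}\R\ \text{ for all }k;\qquad\quad
\text{\rm(b)}\quad G^j_k=0\ \text{ for all }k\le\mu.$$
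If $\nu(p_j)=0$, then {\rm(a)} holds.}

In this step we take $p_j$ as the origin. Let $V$ be the negative spectral
subspace of $f''(p_j)$, so that $\dim V=\mu$. Choose $\alpha>0$ with
$f''(p_j)\le-2\alpha$ on $V$, and take $Q$ so small that
$\|f''-f''(p_j)\|\le\alpha$ on $Q$. Write the difference of two orbits in
$\Sigma$ as $v(t)+w(t)\in V\oplus V^\perp$. Its derivative is $-L(v+w)$, where
the symmetric operator $L=L(t)$ is the mean of $f''$ over a segment in $Q$.
Hence
\begin{equation}\label{cone}
\frac12\frac d{dt}\bigl(|v|^2-|w|^2\bigr)
=-\langle Lv,v\rangle+\langle Lw,w\rangle
\ge\alpha\bigl(|v|^2-|w|^2\bigr).
\end{equation}
Both orbits are bounded, so $|v(0)|\le|w(0)|$. In other words,
$$\Sigma=\{h(w)+w:w\in F\}$$
for a set $F\subset V^\perp$ and a $1$-Lipschitz map $h:F\to V$. Extend each
orthonormal coordinate of $h$ to $V^\perp$ by McShane's formula
$h_i(w)=\inf_{z\in F}(h_i(z)+|w-z|)$. Then $\tau(v+w)=v-h(w)+w$ is a
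homeomorphism of $E$ which maps $\Sigma$ onto $F$. In particular, $F$ is
contractible and relatively closed in $\tau(O')$.

If $F$ is open in $V^\perp$, put $D=F$. Otherwise let $D$ be the component of
$V^\perp\cap\tau(O')$ containing $F$. In both cases $\tau(O')$ and $V\times D$
are open subsets of $E$ which contain $F$ as a relatively closed set. Excision
to their intersection, \eqref{local} and the K\"unneth formula give
$$G^j_k\cong H_k\bigl((V,V\setminus\{0\})\times(D,D\setminus F)\bigr)
\cong H_{k-\mu}(D,D\setminus F).$$
In the first case the last group is $H_{k-\mu}(F)$, and (a) holds. In the
second case $D$ is path connected and $D\setminus F\ne\emptyset$. So
$H_0(D,D\setminus F)=0$, and (b) holds.

Now let $\nu(p_j)=0$. The local stable manifold theorem
\cite[Chapter 13, Theorem 4.1]{CL} provides the graph $\Gamma\subset W_j$ of a
continuous map from an open neighbourhood of $0$ in $V^\perp$ to $V$, such that
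$\Gamma$ contains every point whose orbit stays sufficiently near $p_j$. For
small $Q$ we then have $\Sigma=\Gamma\cap Q\cap\{f<c\}$. So $F$ is open, and
(a) holds.

\head{Step 4.} {\it Conclusion.}

In case (i), $G^1_\gamma=H_\gamma(E,O_0)\ne0$. Each of (a) and (b) then gives
$\mu(p)\le\gamma$.

In case (ii), put $m=\mu(o)$ and consider the exact sequence of the triple
$(E,O_1,O_0)$:
$$\cdots\to G^2_{k+1}\to G^1_k\to H_k(E,O_0)\to G^2_k\to G^1_{k-1}\to\cdots.$$
The groups belonging to $o$ are $\delta_{km}\R$. Since $m\ne\gamma$, the maps
between them and $H_k(E,O_0)$ vanish. So the $k$th group belonging to $p$ has
dimension $\delta_{k\gamma}+\delta_{k,m+1}$ if $p=p_2$, and
$\delta_{k\gamma}+\delta_{k,m-1}$ if $p=p_1$. The total dimension is two, which
excludes (a) at $p$. Now (b) gives $\mu(p)<\gamma$ and $\mu(p)<m+1$. \done

\noindent{\bf 2.3 The nonlinear equation}

\head{Proof of Theorem 1.4.} Use Section 2.1 with $M$ larger than $\|B_1\|$,
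$\|B_2\|$ and $\sup\|\Phi''\|$.

\head{Step 1.} {\it Reduction.} For $u\in E$ the map $x\mapsto u-K\Phi'(x)$ is
a contraction of $X$ with constant $1/2$. Its fixed point $x(u)$ lies in $Y$,
is Lipschitz in $u$, and satisfies $Px(u)=u$ and $x(0)=0$. Put
$$g(u)=Ax(u)+\Phi'(x(u))=Au+P\Phi'(x(u))\in E.$$
Applying $K$ to \eqref{eq} shows that every solution $x$ equals $x(Px)$. So
$u\mapsto x(u)$ is a bijection from the zeros of $g$ onto the solutions of
\eqref{eq}.

Let $C$ be the mean of $\Phi''$ over the segment from $x(u)$ to $x(v)$.
Subtracting the two fixed point equations gives $x(v)-x(u)=T_C(v-u)$, whence
\begin{equation}\label{diff}
g(v)-g(u)=S_C(v-u).
\end{equation}
Letting $v\to u$, we see that $g$ is $C^1$ with the bounded symmetric
derivative $g'(u)=S_{\Phi''(x(u))}$. Therefore $df(u)=-(g(u),\cdot)$ for some
$f\in C^2(E,\R)$ with bounded second derivative. Put $\gamma=m^+(S_{B_1})$. By
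Lemma 2.1 and \eqref{index}, every critical point $u$ of $f$ satisfies
\begin{equation}\label{dict}
\mu(u)-\gamma=i_A(\Phi''(x(u)))-i_A(B_1),\qquad \nu(u)=\nu_A(\Phi''(x(u))).
\end{equation}

\head{Step 2.} {\it Verification of \eqref{infty}.} Define $B(x)$ as the
integral $\int_0^1\Phi''(sx)\,ds$ with the integrand replaced by $B_1$ wherever
$\|sx\|<r$. By (1), and with $b=2Mr$,
\begin{equation}\label{asym}
\Phi'(x)=B(x)x+e(x),\qquad B_1\le B(x)\le B_2,\qquad\|e(x)\|\le b.
\end{equation}
Evaluate $B$ and $e$ at $x(u)$. Then $x(u)=T_B(u-Ke)$, and so
$$\|g(u)-S_Bu\|=\|P(e-BT_BKe)\|\le2b.$$

Let $E^-$ be the positive spectral subspace of $S_{B_1}$, and let $E^+$ be the
negative spectral subspace of $S_{B_2}$. They intersect trivially because
$S_{B_1}\le S_{B_2}$. By (1), Lemma 2.1 and \eqref{index}, their dimensions
are $\gamma$ and $\dim E-\gamma$. Hence $E=E^+\oplus E^-$. Since $S_B$ is
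symmetric and $S_{B_1}\le S_B\le S_{B_2}$,
\begin{align*}
df(u)(u^+-u^-)&\ge(S_Bu^-,u^-)-(S_Bu^+,u^+)-2b\|u^+-u^-\|\\
&\ge(S_{B_1}u^-,u^-)-(S_{B_2}u^+,u^+)-2b\|u^+-u^-\|.
\end{align*}
The quadratic part of the last line is positive definite, so \eqref{infty}
holds.

\head{Step 3.} {\it The solutions.} If $0$ were the only solution of
\eqref{eq}, Proposition 2.2(i) and \eqref{dict} would contradict (2). So there
is a solution $x_0\ne0$.

Suppose that (3) holds and that $0$ and $x_0$ are the only solutions. By (2),
(3) and \eqref{dict}, Proposition 2.2(ii) applies with $o=0$ and $p=Px_0$. It
places $\mu(0)$ in a closed interval of length $\nu(p)$, and $\gamma$ in the
interior of that interval. Thus $|\gamma-\mu(0)|<\nu(p)$. By \eqref{dict}, this
contradicts (3). \done

\section{First order Hamiltonian systems}

As Dong and Shan \cite{DS} point out, integral functionals on $L^2$ are
generally not of class $C^2$. Applications therefore need a weaker continuity
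assumption, which the proof above allows.

\head{Proposition 3.1} {\it Theorem 1.4 remains true after both of the
following changes.

(i) $\Phi\in C^1(X,\R)$, and $\Phi''(x)\in\Ls$ is only a G\^ateaux derivative
of $\Phi'$. It is bounded uniformly in $x$, and $x\mapsto(\Phi''(x)y,z)$ is
continuous on $Y$ for all $y,z\in X$.

(ii) The inequality $B_1\le\Phi''(x)\le B_2$ is replaced by \eqref{asym}, for
some maps $B:X\to\Ls$, $e:X\to X$ and some constant $b$.}

\head{Proof.} That inequality served only to obtain \eqref{asym}, and $\Phi'$
is still $M$-Lipschitz by the mean value theorem. It remains to deduce from
\eqref{diff} that $g$ is $C^1$ with the stated derivative. The identity
$x(u)=u-K\Phi'(x(u))$ shows that $x(u)$ is continuous with values in $Y$. So,
as $v\to u$, both $\Phi''(x(v))$ and the mean $C$, now a weak integral, tend to
$\Phi''(x(u))$ in the weak operator topology.

It therefore suffices to show that $S_{C_n}\to S_C$ whenever $C_n\to C$ in this
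topology and $\|C_n\|\le M$. Since $K$ and $P$ are compact, $KC_n\to KC$ and
$PC_n\to PC$ strongly. The Neumann series gives $T_{C_n}\to T_C$ strongly, and
hence $S_{C_n}\to S_C$. \done

This contains \cite[Theorem 1.1]{DS}, where $A$ has the opposite sign. There
$\Phi''$ is bounded on $X$ and $\Phi$ is $C^2$ on the domain of $|A|^{1/2}$.
That domain is dense in $X$ and $Y$ embeds continuously in it, so (i) holds.

As an illustration we recover \cite[Theorem 4.8]{D}. Let $J$ be the standard
symplectic matrix, let $\Theta\in Sp(2n)$, and consider
\begin{equation}\label{ham}
\dot x=JH'(t,x),\qquad x(1)=\Theta x(0),
\end{equation}
where primes denote derivatives in $x$. Take $X=L^2((0,1);\R^{2n})$, let $Y$
consist of the $H^1$ functions satisfying the boundary condition, and let
$Ax=J\dot x$. This operator is self-adjoint with compact resolvent, so it fits
the setting of Section 1. Bounded measurable symmetric matrix functions act on
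$X$ by multiplication.

\head{Theorem 3.2} {\it Let $H\in C^2([0,1]\times\R^{2n},\R)$ with $H'(t,0)=0$,
and put $B_0=H''(\cdot,0)$. Suppose that $B_1(t)\le H''(t,x)\le B_2(t)$ for
$|x|\ge r$, where $B_1,B_2$ are bounded measurable symmetric matrix functions
with $\nu_A(B_2)=0$ and
$$i_A(B_2)=i_A(B_1)\notin[\,i_A(B_0),\,i_A(B_0)+\nu_A(B_0)\,].$$
Then \eqref{ham} has a nonzero solution. It has two if also $\nu_A(B_0)=0$ and
$|i_A(B_1)-i_A(B_0)|\ge2n$.}

\head{Proof.} Let $\Phi(x)=\int_0^1H(t,x(t))\,dt$. As $H''$ is bounded and
continuous, dominated convergence gives condition (i) of Proposition 3.1, with
$\Phi''(x)=H''(\cdot,x(\cdot))$. The construction preceding \eqref{asym},
applied to $H(t,\cdot)$ for each $t$, gives condition (ii). Finally,
$\nu_A(\Phi''(x_0))\le2n$, because the kernel consists of solutions of a linear
differential equation in $\R^{2n}$. \done

\begin{thebibliography}{99}

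\bibitem{AZ} H. Amann and E. Zehnder, Nontrivial solutions for a class of
nonresonance problems and applications to nonlinear differential equations.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980) 539--603.

\bibitem{BJ} P. W. Bates and C. K. R. T. Jones, Invariant manifolds for
semilinear partial differential equations. Dynamics Reported 2 (1989) 1--38.

\bibitem{C1} K. C. Chang, Solutions of asymptotically linear operator equations
via Morse theory. Comm. Pure Appl. Math. 34 (1981) 693--712.

\bibitem{C2} K. C. Chang, Infinite Dimensional Morse Theory and Multiple
Solution Problems. Birkh\"auser, 1993.

\bibitem{CL} E. A. Coddington and N. Levinson, Theory of Ordinary Differential
Equations. McGraw-Hill, 1955.

\bibitem{Da} E. N. Dancer, Degenerate critical points, homotopy indices and
Morse inequalities. J. Reine Angew. Math. 350 (1984) 1--22.

\bibitem{D} Y. Dong, Index theory for linear self-adjoint operator equations
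and nontrivial solutions for asymptotically linear operator equations.
arXiv:0705.1811 (2007). Theorem numbers refer to this version.

\bibitem{DS} Y. Dong and Y. Shan, Index theory for linear self-adjoint operator
equations and nontrivial solutions for asymptotically linear operator equations
(II). arXiv:1104.1670 (2011).

\bibitem{GM} D. Gromoll and W. Meyer, On differentiable functions with isolated
critical points. Topology 8 (1969) 361--369.

\bibitem{L} A. C. Lazer, Application of a lemma on bilinear forms to a problem
in nonlinear oscillations. Proc. Amer. Math. Soc. 33 (1972) 89--94.

\bibitem{LS} A. C. Lazer and S. Solimini, Nontrivial solutions of operator
equations and Morse indices of critical points of min-max type. Nonlinear Anal.
12 (1988) 761--775.

\bibitem{MW} J. Mawhin and M. Willem, Critical Point Theory and Hamiltonian
Systems. Springer, 1989.

\bibitem{S} J. M. R. Sanjurjo, Morse equations and unstable manifolds of
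isolated invariant sets. Nonlinearity 16 (2003) 1435--1448.

\bibitem{T} R. Thom, Sur une partition en cellules associ\'ee \`a une fonction
sur une vari\'et\'e. C. R. Acad. Sci. Paris 228 (1949) 973--975.

\bibitem{WDL} J. Wang, J. Duan and D. Li, Compactly generated shape index
theory and its application to a retarded nonautonomous parabolic equation.
arXiv:1802.02867 (2018).

\bibitem{WL} Q. Wang and C. Liu, An index theory with applications to
homoclinic orbits of Hamiltonian systems and Dirac equations. arXiv:1802.03492
(2018).

\end{thebibliography}
\end{document}
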